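\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\la}{\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Rigidity of Determinantal Point Processes]{Rigidity of Determinantal Point Processes: Integrable Kernels, Translation-Invariant Kernels and the Critical Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigidity of a point process means that the particles outside a bounded set reveal how many particles lie inside. We prove that every determinantal process on the line with an integrable projection kernel is rigid, for an arbitrary reference measure and without growth conditions. Integrability cannot be replaced by translation invariance: on $\R^d$ and $\Z^d$, for all $d\ge1$, we construct translation-invariant projection kernels whose processes are not rigid, answering a question of Ghosh and Krishnapur. Finally, we show that on the line the bound $\log^\beta|x-y|/|x-y|$ on a projection kernel forces rigidity if and only if $\beta\le1/2$.
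\end{abstract}
\maketitle

\section{Introduction.}
\subsection{Rigid Point Processes.}
Let $M$ be $\R^d$ or a countable set, and let $\Conf(M)$ be the space of locally finite configurations on $M$ with the vague topology. We write $\#_B$ for the number of particles in a Borel set $B$. If $\Prob$ is a probability measure on $\Conf(M)$, then $\mathcal F_C^{\Prob}$ denotes the completed $\sigma$-algebra generated by the restriction of the configuration to $C$. We use the terminology of Ghosh \cite{G} and Ghosh and Peres \cite{GP}.

{\bf Definition.} The process $\Prob$ is {\bf rigid} if $\#_B$ is $\mathcal F_{M\setminus B}^{\Prob}$-measurable whenever $B$ is a bounded Borel set.

Let $\mu$ be a $\sigma$-finite Borel measure on $M$. A locally trace class operator $0\le K\le1$ in $L_2(M,\mu)$ defines a determinantal process $\Prob_K$, with correlation functions $\det(K(x_i,x_j))$; see \cite{ST,So}. Ghosh and Krishnapur \cite{GK} showed that $\Prob_K$ can be rigid only if $K$ is a projection. Throughout, a \emph{projection kernel} is the kernel of a locally trace class orthogonal projection.

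Bufetov \cite{B} established rigidity for the Airy, the Bessel and the Gamma kernels, using their integrable form together with asymptotics of special functions. Our first result shows that the integrable form alone is enough.

\begin{theorem}\label{main}
Let $\mu$ be any $\sigma$-finite Borel measure on $\R$, and let $\Pi$ be a projection kernel in $L_2(\R,\mu)$. Assume that there are finitely many measurable functions $a_j,b_j$ such that
\begin{equation}\label{integ}
(x-y)\Pi(x,y)=\sum_{j=1}^r a_j(x)b_j(y)\qquad \mu\otimes\mu\text{-almost everywhere}.
\end{equation}
Then $\Prob_\Pi$ is rigid. Moreover, $\#_B$ is $\mathcal F^{\Prob_\Pi}_{\R\setminus B}$-measurable for every Borel set $B$, bounded or not, with $\E\#_B<\infty$.
\end{theorem}

It is natural to ask whether \eqref{integ} is needed at all. Ghosh and Krishnapur \cite[Section 2.2]{GK} ask whether every translation-invariant projection kernel on $\R^d$ gives a rigid process. The answer is negative in every dimension.

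Let $G$ be $\R^d$ or $\Z^d$, with Lebesgue or counting measure $\mu$, and let $\widehat G$ be $\R^d$ or $[-1/2,1/2)^d$, respectively. For an integrable function $f:\widehat G\to[0,1]$, set
$$
K_f(x,y)=\int_{\widehat G}f(\theta)e^{2\pi i\theta\cdot(x-y)}d\theta,\qquad \Prob_f=\Prob_{K_f}.
$$
The operator $K_f$ is a projection exactly when $f$ is an indicator. Let $\Prob_f^0$ be the reduced Palm measure at the origin, and put $\Omega=\{X\in\Conf(G):0\notin X\}$. If $G=\R^d$, then $\Omega$ has full measure.

\begin{theorem}\label{stat}
For any Borel set $A_0\subset\widehat G$ of finite measure and any $\varepsilon>0$, there exists a Borel set $A$ of positive measure such that $|A\triangle A_0|<\varepsilon$ and $\Prob^0_{\chi_A}$ is equivalent to the restriction of $\Prob_{\chi_A}$ to $\Omega$. The process $\Prob_{\chi_A}$ is not rigid: $\#_B$ fails to be measurable with respect to the exterior of $B$ for every bounded Borel set $B$ with $\mu(B)>0$.
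\end{theorem}

For instance, the rigidity of the sine-process can be destroyed by changing its set of frequencies on a set of arbitrarily small measure. On $\Z^d$, the theorem says that the conditional probability of a particle at a site, given all other sites, almost surely lies strictly between $0$ and $1$.

Some assumption on the kernel is thus necessary, and our last result determines how much decay suffices.

\begin{theorem}\label{decay}
Let $\mu$ be Lebesgue measure on $\R$ or counting measure on $\Z$.
\begin{enumerate}
\item Let $\Pi$ be a projection kernel. If there are $\alpha\in[0,1/2)$ and $C,R>1$ such that
$$
|\Pi(x,y)|\le C\,\frac{|x/y|^\alpha+|y/x|^\alpha}{|x-y|}\,\log^{1/2}(|x|+|y|)\qquad(|x|,|y|\ge R),
$$
then both conclusions of Theorem \ref{main} hold.
\item For every $\beta>1/2$ there is a projection kernel $\Pi$ such that $\Prob_\Pi$ is not rigid and
$$
|\Pi(x,y)|\le C\,\frac{\log^\beta(2+|x-y|)}{1+|x-y|}\qquad\text{for all }x,y.
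$$
\item There is a bounded projection kernel $\Pi$ such that $\Prob_\Pi$ is not rigid,
$$
|\Pi(x,y)|\le\frac{|x/y|^{1/2}+|y/x|^{1/2}}{|x-y|},
$$
and $\chi_B(x)\Pi(x,y)$ has bounded support for every bounded $B$.
\end{enumerate}
\end{theorem}

Propositions 1.1 and 4.1 of \cite{B} assume the bound in (1) without the logarithm, and also a decay condition for $x$ in a bounded set. Part (1) allows the logarithm and removes the second condition. Parts (2) and (3) show that neither the power of the logarithm nor the range of $\alpha$ can be improved.

{\bf Remark.} Rigidity is due to Ghosh \cite{G} for the sine-process and to Ghosh and Peres \cite{GP} for the Ginibre ensemble. For integrable kernels, the closest results are Corollaries 2.2 and 4.2 of \cite{B}, which impose power bounds on $a_j,b_j$, and the theorem of Bufetov and Shirai \cite{BS} on de Branges spaces. See Berezin \cite{Be} for a recent proof of rigidity by kernel estimates.

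For translation-invariant kernels, Lin, Qiu and Wang \cite{LQW} deduce rigidity from a bound as in (2) with $\beta<1/2$. Spectral criteria are given by Bufetov, Dabrowski and Qiu \cite{BDQ} and by Lachi\`eze-Rey \cite{LR}. The negative results of these two papers concern \emph{linear} rigidity, that is, recovery of $\#_B$ from linear statistics. Theorems \ref{stat} and \ref{decay} exclude recovery by any measurable function. A non-rigid projection process was known on the unit disc, where Holroyd and Soo \cite{HS} treated the Bergman kernel.

The kernels in Theorem \ref{decay}(2) are not translation-invariant, and our proof of Theorem \ref{stat} gives no rate of decay. We do not know whether $\beta=1/2$ remains critical among translation-invariant kernels.

\subsection{Additive Functionals with Bounded Variance.}
Let $\Pi$ be a projection kernel and let $\nu(B)=\E\#_B=\int_B\int_M|\Pi(x,y)|^2d\mu(y)d\mu(x)$. If $f$ is bounded and vanishes outside a set of finite measure $\nu$, then the variance of $S_f(X)=\sum_{x\in X}f(x)$ equals
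$$
\mathcal E(f)=\frac12\iint|f(x)-f(y)|^2|\Pi(x,y)|^2d\mu(x)d\mu(y).
$$
The method of \cite{G,GP} requires variances tending to zero. Bounded variances are in fact sufficient. This is the abstract form of the averaging over scales in \cite{G}, and is familiar from the theory of recurrent Dirichlet forms.

\begin{proposition}\label{bdd}
Let $f_n:M\to[0,1]$ be Borel functions, each vanishing outside a set of finite measure $\nu$. If $f_n\to1$ almost everywhere and $\sup_n\mathcal E(f_n)<\infty$, then $\#_B$ is $\mathcal F^{\Prob_\Pi}_{M\setminus B}$-measurable whenever $\nu(B)<\infty$.
\end{proposition}

\begin{proof}
The functions $(f_n(x)-f_n(y))\Pi(x,y)$ are bounded in $L_2(\mu\otimes\mu)$ and tend to zero almost everywhere, hence weakly. By Mazur's lemma, there are finite convex combinations $g_n$ of $f_n,f_{n+1},\dots$ with $\mathcal E(g_n)\to0$. We still have $g_n\to1$ almost everywhere. Write
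$$
\#_B=\bigl(\E S_{g_n}-S_{g_n\chi_{M\setminus B}}\bigr)+\bigl(S_{g_n}-\E S_{g_n}\bigr)+S_{(1-g_n)\chi_B}.
$$
The first term is measurable with respect to the exterior of $B$. The second tends to zero in $L_2$. The third is non-negative and has mean $\int_B(1-g_n)d\nu\to0$.
\end{proof}

\section{Rigidity on the line.}
\subsection{Proof of Theorem \ref{main}.}
For $T>0$ let $u_T(x)=(T+ix)/(T-ix)$. Since $|u_T|=1$, the commutator
$$
[u_T,\Pi]=(1-\Pi)u_T\Pi-\Pi u_T(1-\Pi)
$$
has operator norm at most $1$: the two terms act on orthogonal subspaces and have orthogonal ranges. By \eqref{integ}, its kernel is
$$
(u_T(x)-u_T(y))\Pi(x,y)=2iT\sum_{j=1}^r\frac{a_j(x)}{T-ix}\cdot\frac{b_j(y)}{T-iy}.
$$
Exhaust $\R$ by increasing bounded sets $I_m$ of finite measure on which all $a_j,b_j$ are bounded. The operator $\chi_{I_m}[u_T,\Pi]\chi_{I_m}$ has rank at most $r$ and norm at most $1$, so its squared Hilbert--Schmidt norm is at most $r$. Letting $m\to\infty$, we obtain $\mathcal E(u_T)\le r/2$.

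Now take
$$
f_T(x)=\max(\operatorname{Re}u_T(x),0)=\max\Bigl(\frac{T^2-x^2}{T^2+x^2},0\Bigr).
$$
This function is supported in $[-T,T]$ and tends to $1$ as $T\to\infty$. Since $|f_T(x)-f_T(y)|\le|u_T(x)-u_T(y)|$, we have $\mathcal E(f_T)\le r/2$. Proposition \ref{bdd} completes the proof. \qed

\subsection{Examples.}
Any projection kernel of the form
$$
\Pi(x,y)=\frac{a(x)b(y)-b(x)a(y)}{x-y}\qquad(x\ne y)
$$
satisfies \eqref{integ} with $r=2$, also at the atoms of $\mu$. Theorem \ref{main} therefore contains the rigidity of the Airy, the Bessel and the Gamma processes and of the de Branges processes of \cite{BS}. The Airy process has finite expected number of particles in $(D,+\infty)$, so the one-sided statement \cite[Proposition 3.2]{B} is included as well.

{\bf Remark.} The particles may be allowed to accumulate at a finite set $F$. If $\mu(F)=0$ and $\Pi$ is locally of trace class only on $\R\setminus F$, multiply $f_T$ by the functions $\max(-\operatorname{Re}u_{1/T}(x-c),0)$, $c\in F$. Each of them vanishes near $c$, tends to $1$ off $c$, and has $\mathcal E\le r/2$. Since $\sqrt{\mathcal E(fg)}\le\sqrt{\mathcal E(f)}+\sqrt{\mathcal E(g)}$ for functions with values in $[0,1]$, Proposition \ref{bdd} again applies.

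\subsection{Proof of Theorem \ref{decay}(1).}
Increasing $R$, assume that $R=2^{n_0}$ with an integer $n_0\ge1$. For $T\ge1$ set
$$
\ell(x)=\log\log\max(|x|,R)-\log\log R,\qquad f_T=\max(1-\ell/T,0).
$$
The function $f_T$ has bounded support and tends to $1$ as $T\to\infty$. Pairs with $\min(|x|,|y|)<R$ contribute at most $\nu((-R,R))$ to $\mathcal E(f_T)$.

Let $D_n=\{2^n\le|x|<2^{n+1}\}$. For $x\in D_n$, $y\in D_m$, $m\ge n\ge n_0$, we have
$$
\frac{|\ell(x)-\ell(y)|}{|x-y|}\le C\,\frac{m-n+1}{n\,2^m}.
$$
Indeed, for $m\le n+1$ this is the mean value theorem, and otherwise $|x-y|\ge2^{m-1}$ and $|\ell(x)-\ell(y)|\le\log((m+1)/n)$. Hence $D_n\times D_m$ contributes at most
$$
CT^{-2}(m-n+1)^2\,m\,n^{-2}\,2^{-(1-2\alpha)(m-n)}.
$$
As $\alpha<1/2$, the sum over $m\ge n$ is at most $CT^{-2}/n$. Only the indices $n<n_0e^T$ contribute, and their total is at most $C/T$. Thus $\mathcal E(f_T)$ is bounded, and Proposition \ref{bdd} applies. \qed

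\section{Translation-invariant processes without rigidity.}
We obtain $\chi_A$ as the limit of a non-linear Riesz product
\begin{equation}\label{riesz}
f_{n+1}=f_n+t_nf_n(1-f_n)\cos(2\pi N_n\theta_1).
\end{equation}
The condition $\sum t_n^2=\infty$ will force the limit to be an indicator. On the other hand, each step will increase certain moments of the density of the Palm measure only by a factor $1+O(t_n^4)$.

\subsection{The density of the Palm measure.}
Write $\rho_f=\int f$, and let $\rho_n$ be the correlation functions of $\Prob_f$. Those of $\Prob^0_f$ are $\rho_f^{-1}\rho_{n+1}(0,x_1,\dots,x_n)$. The restriction of $\Prob_f$ to a cube $\Lambda$ has Janossy densities
$$
j_n(x)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\Lambda^m}\rho_{n+m}(x,y)\,d\mu^m(y),
$$
and the restriction of $\Prob_f^0$ has densities $\rho_f^{-1}j_{n+1}(0,x)$. Hadamard's inequality gives $0\le\rho_n\le\rho_f^n$, so dominated convergence yields the following fact.

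\smallskip
$(*)$ \emph{If $K_{f_n}\to K_f$ pointwise and $\rho_f>0$, then $\Prob_{f_n}\to\Prob_f$ and $\Prob^0_{f_n}\to\Prob^0_f$ in total variation on every cube. In particular, they converge weakly.}
\smallskip

For $G=\Z^d$ put $w_*=1$ and $\mathcal H=\ell_2(\Z^d)$. For $G=\R^d$ put $w_*=(1+|\theta|^2)^{-d}$, and let $\mathcal H$ be the Sobolev space $H^d(\R^d)$. In both cases point evaluations are bounded on $\mathcal H$, and weak convergence in $\mathcal H$ implies locally uniform convergence.

Call $f$ \emph{regular} if $w=f/(1-f)$ lies between two positive constant multiples of $w_*$. Then $f$ is integrable, $\sup f<1$, and
$$
Q_f(\varphi)=\int_{\widehat G}\frac{|\widehat\varphi|^2}{w}\,d\theta
$$
is the square of an equivalent Hilbert norm on $\mathcal H$. For $X\in\Omega$, call $\varphi\in\mathcal H$ \emph{admissible} if $\varphi(0)=1$ and $\varphi|_X=0$. Let $\varphi_X$ be the unique admissible function minimizing $Q_f$, and set
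$$
q_f(X)=Q_f(\varphi_X),\qquad\la_f(X)=1/q_f(X).
$$
Outside $\Omega$ we put $\la_f=0$. The function $\la_f$ is bounded.

Formulas of the following kind for conditional intensities go back to Lyons and Steif \cite{LS}, Georgii and Yoo \cite{GY} and Yoo \cite{Y}. We prove the version we need.

\begin{lemma}\label{palm}
Let $f$ be regular. Then $\rho_f\,d\Prob_f^0=\la_f\,d\Prob_f$. The map $X\mapsto\varphi_X\in\mathcal H$ is continuous at every configuration $X\in\Omega$ without multiple points.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a closed cube centred at $0$, let $K_\Lambda=\chi_\Lambda K_f\chi_\Lambda$, and let $L=K_\Lambda(1-K_\Lambda)^{-1}$, an operator with continuous kernel on $\Lambda$. The Janossy densities are $j_n(x)=\det(1-K_\Lambda)\det(L(x_i,x_k))$; see \cite{ST,So}. Therefore $\la^\Lambda=j_{n+1}(0,x)/j_n(x)$ is a ratio of Gram determinants, and
$$
\la^\Lambda=\sup\{|\varphi(0)|^2/\|\varphi\|_L^2:\ \varphi\ne0,\ \varphi(x_1)=\dots=\varphi(x_n)=0\},
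$$
where $\|\cdot\|_L$ is the norm of the Hilbert space on $\Lambda$ with reproducing kernel $L$.

Expansion in eigenfunctions gives $\|\varphi\|_L^2=\|\varphi\|^2_{K_\Lambda}-\int_\Lambda|\varphi|^2d\mu$. In turn, $\|\varphi\|^2_{K_\Lambda}$ is the minimum, over extensions of $\varphi$ to $G$, of
$$
\int\frac{|\widehat\varphi|^2}f\,d\theta=Q_f(\varphi)+\int_G|\varphi|^2d\mu.
$$
Consequently, for $X\in\Omega$,
$$
\frac1{\la^\Lambda(X)}=\min\Bigl\{Q_f(\varphi)+\int_{G\setminus\Lambda}|\varphi|^2d\mu:\ \varphi(0)=1,\ \varphi|_{X\cap\Lambda}=0\Bigr\}.
$$
Let $\Lambda$ increase to $G$. Testing with $\varphi_X$ shows that the upper limit of this minimum is at most $q_f(X)$. Every weak limit point of the minimizers is admissible, so the lower limit is at least $q_f(X)$. Thus $\la^\Lambda\to\la_f$ pointwise and boundedly. Since $\la^\Lambda/\rho_f$ is the density of $\Prob_f^0$ with respect to $\Prob_f$ on $\Lambda$, the first claim follows.

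Now let $X_n\to X$. Multiplying $\varphi_X$ by a wide smooth cut-off, we obtain a compactly supported function $\varphi$, admissible for $X$, with $Q_f(\varphi)$ as close to $q_f(X)$ as we wish. On $\Z^d$ it is admissible for $X_n$ when $n$ is large. On $\R^d$, take a ball containing its support, with no point of $X$ on the boundary. The points $x_n^i$ of $X_n$ in this ball converge to the distinct points of $X$ in it, so $\varphi(x_n^i)\to0$. If $\psi$ is a fixed smooth function with $\psi(0)=1$ and sufficiently small support, then $\varphi-\sum_i\varphi(x_n^i)\psi(\cdot-x_n^i)$ is admissible for $X_n$ for large $n$, and tends to $\varphi$ in $\mathcal H$.

In both cases $\limsup q_f(X_n)\le q_f(X)$. Weak limit points of $\varphi_{X_n}$ are admissible for $X$ and hence equal $\varphi_X$. The norms converge too, so the convergence is strong.
\end{proof}

\subsection{One step of the construction.}
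For regular $f$ and $p\in\{2,-1/2\}$, let
$$
M_p(f)=\int_\Omega\la_f^p\,d\Prob_f.
$$
These numbers are finite. Indeed, on $\Z^d$ we have $q_f\le Q_f(\delta_0)$. On $\R^d$, testing with a rescaled bump function gives $q_f(X)\le C(1+\operatorname{dist}(0,X)^{-d})$, while $\Prob_g(\operatorname{dist}(0,X)<s)\le C\rho_gs^d$ for any symbol $g$. Thus, for fixed regular $f$,
\begin{equation}\label{ui}
\int_\Omega\la_f^{-3/4}d\Prob_g\le C(f)(1+\rho_g).
\end{equation}

\begin{lemma}\label{step}
Let $f$ be regular and $0<t\le1/4$. Put $c_N=\cos(2\pi N\theta_1)$ and $g_N=f+tf(1-f)c_N$ for positive integers $N$. Then $g_N$ is regular and
$$
\limsup_{N\to\infty}M_p(g_N)\le(1+16t^4)M_p(f),\qquad p\in\{2,-1/2\}.
$$
\end{lemma}

\begin{proof}
We drop the index $f$ and use the index $N$ for objects attached to $g_N$. All expectations are taken over $\Omega$.

\emph{The pointwise estimate.} We have
$$
\frac{w_N}w=1+\frac{tc_N}{1-tfc_N},\qquad\frac w{w_N}=1-\frac{tc_N}{1+t(1-f)c_N}.
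$$
Hence $g_N$ is regular, and these two ratios differ from $1+tc_N$ and $1-tc_N$, respectively, by at most $2t^2$. For $X\in\Omega$, introduce a probability measure on $\widehat G$ and its Fourier coefficient:
$$
d\pi_X=\frac{|\widehat{\varphi_X}|^2}{q(X)\,w}\,d\theta,\qquad\sigma_N(X)=\int c_N\,d\pi_X.
$$
Testing with $\varphi_X$ gives
$$
q_N\le q\int\frac w{w_N}\,d\pi_X\le q\,(1-t\sigma_N+2t^2).
$$
Conversely, if $\varphi$ is admissible, then $\varphi-\varphi_X$ is $Q$-orthogonal to $\varphi_X$. By the Cauchy--Schwarz inequality,
$$
q^2=\Bigl|\int\frac{\widehat\varphi\,\overline{\widehat{\varphi_X}}}w\,d\theta\Bigr|^2\le Q_N(\varphi)\,q\int\frac{w_N}w\,d\pi_X\le Q_N(\varphi)\,q\,(1+t\sigma_N+2t^2).
$$
Since $1/(1-y)\ge1+y$ for $y<1$, the two estimates give
\begin{equation}\label{xi}
\la_N=\la\,(1+\xi_N),\qquad|\xi_N-t\sigma_N|\le2t^2,\qquad|\xi_N|\le3/8.
\end{equation}

\emph{The limit $N\to\infty$.} By the Riemann--Lebesgue lemma and $(*)$, we have $\rho_{g_N}\to\rho_f$, and $\Prob_N\to\Prob$, $\Prob_N^0\to\Prob^0$ weakly. Realize configurations $X_N$ with law $\Prob_N$ and $X$ with law $\Prob$ so that $X_N\to X$ almost surely. If $X\in\Omega$, Lemma \ref{palm} gives $\la(X_N)\to\la(X)$ and $\pi_{X_N}\to\pi_X$ in total variation. As $\pi_X$ is absolutely continuous, $\sigma_N(X_N)\to0$. The variables $\la^p\chi_\Omega$ are uniformly integrable with respect to the measures $\Prob_N$, by \eqref{ui} and the boundedness of $\la$. Hence
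\begin{equation}\label{lim1}
\E_N\la^p\to M_p(f),\qquad\E_N\la^p\sigma_N^2\to0.
\end{equation}

The term linear in $\xi_N$ vanishes in the limit. Indeed, let $h$ be continuous with compact support in $(0,\infty)$. Applying Lemma \ref{palm} to both $g_N$ and $f$, we find
$$
\E_N\,h(\la)\la\,\xi_N=\rho_{g_N}\E_N^0\,h(\la)-\E_N\,h(\la)\la\ \longrightarrow\ \rho_f\E^0h(\la)-\E\,h(\la)\la=0.
$$
Choose $0\le h(s)\le s^{p-1}$ with equality for $\delta\le s\le\sup\la$, and let $\delta\to0$. Uniform integrability yields
\begin{equation}\label{lim2}
\E_N\la^p\xi_N\to0.
\end{equation}

Finally, Taylor's formula and \eqref{xi} give, for both values of $p$,
$$
(1+\xi_N)^p\le1+p\xi_N+2\xi_N^2\le1+p\xi_N+4t^2\sigma_N^2+16t^4.
$$
Multiply by $\la^p$, integrate against $\Prob_N$, and use \eqref{lim1} and \eqref{lim2}.
\end{proof}

\subsection{Proof of Theorem \ref{stat}.}
Choose a regular $f_0$ with $\|f_0-\chi_{A_0}\|_1<\varepsilon/2$. One can take $f_0=(1-\delta)\chi_{A_1}+\delta w_*/(1+w_*)$, where $A_1$ is the intersection of $A_0$ with a large ball and $\delta$ is small. Fix $0<\eta<\min(\varepsilon/12,\rho_{f_0}/2)$.

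Let $t_n=1/(4\sqrt{n+1})$, define $f_n$ by \eqref{riesz}, and write $h_n=f_{n+1}-f_n$. At each step take $N_n$ so large that
\begin{itemize}
\item[(a)] $M_p(f_{n+1})\le(1+17t_n^4)M_p(f_n)$ for $p=2$ and $p=-1/2$;
\item[(b)] $|\int h_n\psi|\le\eta2^{-n}$ whenever $\psi$ is one of $f_0,\dots,f_n,\chi_{A_0}$, or the indicator of a set $\{|\theta|\ge R\}$, $R\ge0$;
\item[(c)] $\|h_n\|_2^2\ge\frac13t_n^2\|f_n(1-f_n)\|_2^2$.
\end{itemize}
This is possible by Lemma \ref{step} and the Riemann--Lebesgue lemma, which holds uniformly on compact subsets of $L_1$.

\emph{The limit is an indicator.} By (b), $\|f_n\|_2^2\le\rho_{f_n}\le\rho_{f_0}+2\eta$ and
$$
\|f_{n+1}\|_2^2=\|f_n\|_2^2+\|h_n\|_2^2+O(2^{-n}).
$$
Thus $\sum\|h_n\|_2^2<\infty$, and $\|f_n\|_2^2$ converges. For $n>m$, condition (b) also gives $\|f_n-f_m\|_2^2=\|f_n\|_2^2-\|f_m\|_2^2+O(2^{-m})$, so $f_n$ converges in $L_2$. Since $\sum t_n^2=\infty$, condition (c) implies $\liminf\|f_n(1-f_n)\|_2=0$. The limit is therefore an indicator $\chi_A$.

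For $n\ge m$ and all $R$ we have $\int_{|\theta|\ge R}f_n\le\int_{|\theta|\ge R}f_m+\eta2^{1-m}$. Hence $f_n\to\chi_A$ also in $L_1$. It follows from (b) that $|A|\ge\rho_{f_0}-2\eta>0$ and
$$
|A\triangle A_0|=|A_0|+\lim_n\int f_n(1-2\chi_{A_0})\le\|f_0-\chi_{A_0}\|_1+6\eta<\varepsilon.
$$

\emph{Equivalence of the measures.} Since $\sum t_n^4<\infty$, all the numbers $M_p(f_n)$ are bounded by a constant $C$. For an event $\mathcal A\subset\Omega$, Lemma \ref{palm} and H\"older's inequality give
$$
\rho_{f_n}\Prob^0_{f_n}(\mathcal A)\le C^{1/2}\,\Prob_{f_n}(\mathcal A)^{1/2},\qquad
\Prob_{f_n}(\mathcal A)\le C^{2/3}\bigl(\rho_{f_n}\Prob^0_{f_n}(\mathcal A)\bigr)^{1/3}.
$$
If $\mathcal A$ depends only on the configuration in a cube, then by $(*)$ the same inequalities hold with $\chi_A$ in place of $f_n$. By approximation with respect to $\Prob_{\chi_A}+\Prob^0_{\chi_A}$, they extend to all Borel sets $\mathcal A\subset\Omega$. This proves the equivalence.

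\emph{Absence of rigidity.} By translation invariance, the reduced Palm measure $\Prob^x_{\chi_A}$ is absolutely continuous with respect to $\Prob_{\chi_A}$ for every $x$. Suppose that $\mu(B)>0$ and $\#_B(X)=\Psi(X\setminus B)$ almost surely, with $\Psi$ measurable. By Campbell's formula, for almost every $x\in B$ we have $\#_B(X)+1=\Psi(X\setminus B)$ for $\Prob^x_{\chi_A}$-almost every $X$. This contradicts absolute continuity. \qed

\section{A chain of random blocks and the critical decay.}
\subsection{A process with discrete phase space.}
We use a standard fact on conditioning; see \cite[Section 6]{L}. Let $K$ be a Hermitian kernel on a countable set, $S$ a finite subset, and $S'$ its complement. Given an event $X\cap S=Y$ of positive probability, the process on $S'$ is determinantal with kernel
\begin{equation}\label{schur}
K_{S'S'}-K_{S'S}(K_{SS}-\chi_{S\setminus Y})^{-1}K_{SS'}.
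\end{equation}
This kernel is a projection if $K$ is. Note that \eqref{schur} commutes with conjugation by unitary operators acting on $\ell_2(S')$.

Take positive integers $k_0=1,k_1,k_2,\dots$. Let $E$ be the disjoint union of blocks $E_0=\{o\}$ and $E_n$, $n\ge1$, with $|E_n|=k_{n-1}+k_n$. Split $\ell_2(E_n)=I_n\oplus O_n$ into coordinate subspaces with $\dim O_n=k_n$. Let $J$ be the self-adjoint unitary operator that exchanges the coordinates of $O_n$ with those of $I_{n+1}$ for each $n\ge0$. Let $U_0=1$, let $U_n$, $n\ge1$, be independent Haar unitaries of $\ell_2(E_n)$, and put
$$
U=\bigoplus_nU_n,\qquad\Pi_U=\tfrac12\,U(1+J)U^*.
$$
The operator $\Pi_U$ is a projection. Its diagonal blocks equal $1/2$ times the identity, and its only other non-zero blocks connect $E_n$ with $E_{n+1}$.

\begin{proposition}\label{chain}
If $\sum1/k_n<\infty$, then, with positive probability in $U$, the event $\{o\in X\}$ is not $\mathcal F_{E\setminus\{o\}}^{\Prob_{\Pi_U}}$-measurable.
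\end{proposition}

As in Kakutani's theorem \cite{K}, the proof multiplies Hellinger affinities. The next lemma estimates one factor.

\begin{lemma}\label{hell}
Let $S$ be a finite set, $P$ a projection in $\ell_2(S)$, $u$ a unit vector and $O$ a subspace of dimension $k$. Assume that $\operatorname{Ran}P$, $u$ and $O$ are mutually orthogonal, and let $P_O$ be the projection onto $O$. For $s\in\{0,1\}$, let $m_s$ be the law of $(W,Y)$, where $W$ is a Haar unitary of $\ell_2(S)$ and, given $W$, the set $Y$ is determinantal with kernel $W(P+s\,uu^*+\frac12P_O)W^*$. Then
$$
\int\sqrt{dm_0\,dm_1}\ge\frac k{k+2}.
$$
\end{lemma}

\begin{proof}
Let $V=\mathbb Cu\oplus O$ and $D=k+1$. Add a set $S'$ of $D$ new sites, and identify $V$ with $\ell_2(S')$ by a unitary map $\iota$ that sends $u$ to the coordinate vector of a site $z$. Extend $\iota$ by zero on $V^\perp$. In $\ell_2(S)\oplus\ell_2(S')$ consider the projection
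$$
\Gamma_W=(W\oplus1)\begin{pmatrix}P+\frac12P_V&\frac12\iota^*\\[2pt] \frac12\iota&\frac12\end{pmatrix}(W\oplus1)^*.
$$
Let $Y$ be the part in $S$ of the corresponding process. The site $z$ is occupied with probability $1/2$, independently of $W$. By \eqref{schur}, the law of $(W,Y)$ is $m_0$ if $z$ is occupied and $m_1$ if it is empty.

Let $T=T(W,Y)$ be the conditional kernel on $S'$, and put $\tau=T(z,z)$. Then $\tau=dm_0/d(m_0+m_1)$, so that
$$
\int\sqrt{dm_0\,dm_1}=2\,\E\sqrt{\tau(1-\tau)}\ge4\,\E\,\tau(1-\tau).
$$
The kernel $T$ is a projection. Its rank $j$ is the number of particles in $S'$, and thus has the binomial distribution with parameters $D$ and $1/2$.

Let $Z$ be a unitary of $V$, extended by the identity on $V^\perp$, and let $Z'=\iota Z\iota^*$. Then $\Gamma_{WZ}=(1\oplus Z')^*\Gamma_W(1\oplus Z')$. Replacing $W$ by $WZ$ therefore preserves the conditional law of $Y$, and $T(WZ,Y)=Z'^*T(W,Y)Z'$. Since $WZ$ is again Haar distributed, the law of $T$ is unitarily invariant. Given $j$, the variable $\tau$ is thus distributed as the sum of $j$ squared moduli of coordinates of a uniform unit vector in $\mathbb C^D$. Hence
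$$
4\,\E\,\tau(1-\tau)=\frac{4\,\E\,j(D-j)}{D(D+1)}=\frac{D-1}{D+1}=\frac k{k+2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Sample $U$, and then $X$ according to $\Prob_{\Pi_U}$. Let $\mathcal G_n$ be generated by $U_1,\dots,U_n$ and $X\cap(E_1\cup\dots\cup E_n)$, and let $p_n=\Prob(o\in X\mid\mathcal G_n)$, so that $p_0=1/2$. The law of $X$ on $E_0\cup\dots\cup E_n$ depends only on $U_1,\dots,U_n$. Hence $U_{n+1}$ is independent of $\mathcal G_n$ and the event $\{o\in X\}$ taken together.

Before the rotations $U_m$, $m>n$, are applied, the subspace $\ell_2(E_0\cup\dots\cup E_n)\oplus I_{n+1}$ reduces our projection. By \eqref{schur}, given $\mathcal G_n$ and $U_{n+1}$, the process on $E_0\cup E_{n+1}$ has kernel
$$
(1\oplus U_{n+1})\bigl(\Theta\oplus\tfrac12P_{O_{n+1}}\bigr)(1\oplus U_{n+1})^*,\qquad
\Theta=\begin{pmatrix}p_n&v^*\\ v&H\end{pmatrix},
$$
where $\Theta$ is a $\mathcal G_n$-measurable projection in $\ell_2(E_0)\oplus I_{n+1}$. In particular, $\|v\|^2=p_n(1-p_n)$.

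Suppose that $0<p_n<1$ and put $u=v/\|v\|$. Conditioning $\Theta$ on $o\in X$ gives the projection $P=H-vv^*/p_n$. Conditioning on $o\notin X$ gives the projection $H+vv^*/(1-p_n)=P+uu^*$, whence $u\perp\operatorname{Ran}P$. The two conditional laws of $(U_{n+1},X\cap E_{n+1})$ are therefore the measures $m_0,m_1$ of Lemma \ref{hell}, with $k=k_{n+1}$. Bayes' formula gives
\begin{align*}
\E\bigl(\sqrt{p_{n+1}(1-p_{n+1})}\bigm|\mathcal G_n\bigr)&=\sqrt{p_n(1-p_n)}\int\sqrt{dm_0\,dm_1}\\
&\ge\frac{k_{n+1}}{k_{n+1}+2}\sqrt{p_n(1-p_n)}.
\end{align*}
The resulting inequality is trivial when $p_n\in\{0,1\}$. The martingale $p_n$ converges to $p_\infty=\Prob(o\in X\mid U,X\setminus\{o\})$, and
$$
\E\sqrt{p_\infty(1-p_\infty)}\ge\frac12\prod_{n\ge1}\frac{k_n}{k_n+2}>0.
$$
Thus $0<p_\infty<1$ with positive probability, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{decay}(2) and (3).}
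Given $\beta>1/2$, choose $\gamma\in(1,2\beta)$ and set $k_n=\lceil n^\gamma\rceil$ for $n\ge1$. Let $e\in E_n$ and $e'\in E_{n+1}$, $n\ge1$. Given $U_n$, the entry $\Pi_U(e,e')$ is the inner product of a vector of norm at most $1$ with a uniform unit vector of $\ell_2(E_{n+1})$. Hence
$$
\Prob(|\Pi_U(e,e')|^2>s)\le e^{-s(|E_{n+1}|-1)}\le e^{-sn^\gamma}.
$$
There are $O(n^{2\gamma})$ such pairs. By the Borel--Cantelli lemma, for almost every $U$ there is a constant $C$ such that
\begin{equation}\label{flat}
|\Pi_U(e,e')|\le Cn^{-\gamma/2}\log^{1/2}(n+1),\qquad e\in E_n,\ e'\in E_{n+1},\ n\ge1.
\end{equation}
Fix $U$ satisfying both \eqref{flat} and the conclusion of Proposition \ref{chain}.

Let $\Delta_e$, $e\in E$, be disjoint half-open intervals with integer endpoints. Define
$$
\Pi(x,y)=\frac{\Pi_U(e,e')}{\sqrt{|\Delta_e|\,|\Delta_{e'}|}},\qquad x\in\Delta_e,\ y\in\Delta_{e'},
$$
and let $\Pi$ vanish elsewhere. This is a projection kernel both on $\R$ and on $\Z$. Comparing correlation functions, we see that $\Prob_\Pi$ is obtained from $\Prob_{\Pi_U}$ by replacing each particle $e$ by an independent uniform point of $\Delta_e$. Thus $\#_{\Delta_o}$ is not determined by the exterior of $\Delta_o$, and $\Prob_\Pi$ is not rigid. It remains to choose the intervals.

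\emph{Part (2).} Take an integer $c$ with $c2^n\ge|E_n|$ for all $n$. Place the intervals $\Delta_e$, $e\in E_n$, inside $[c2^n,c2^{n+1})$, each of length $\lfloor c2^n/|E_n|\rfloor$. If $x,y$ lie in the same interval $\Delta_e$, then
$$
\Pi(x,y)=\frac1{2|\Delta_e|}\le\frac1{1+|x-y|}.
$$
The only other non-zero values have $e,e'$ in consecutive blocks $E_n,E_{n+1}$. In that case $|x-y|\le4c2^n$ and, by \eqref{flat}, for $n\ge1$,
$$
|\Pi(x,y)|\le C2^{-n}n^{\gamma/2}\log^{1/2}(n+1)\le C'2^{-n}n^\beta.
$$
The case $n=0$ affects only the constant. Since $\log^\beta(2+s)/(1+s)$ is comparable to a decreasing function of $s\ge0$, the required bound follows.

\emph{Part (3).} Enumerate $E$ as $e_0,e_1,\dots$ and take $\Delta_{e_j}=[2^j,2^{j+1})$. All entries of $\Pi_U$ are at most $1/2$ in modulus, so for $x,y\ge1$
$$
|\Pi(x,y)|\le\frac1{\sqrt{xy}}\le\frac{(x/y)^{1/2}+(y/x)^{1/2}}{|x-y|},
$$
and $\Pi$ vanishes elsewhere. Each row of $\Pi_U$ has finitely many non-zero entries, which gives the claim about supports. This completes the proof of Theorem \ref{decay}. \qed

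\end{document}
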